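\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\Bb{\mathbf B}\def\Gb{\mathbf G}\def\Lb{\mathbf L}\def\Mb{\mathbf M}
\def\Pb{\mathbf P}\def\Qb{\mathbf Q}\def\Tb{\mathbf T}\def\Ub{\mathbf U}
\def\Vb{\mathbf V}\def\Xb{\mathbf X}\def\Yb{\mathbf Y}\def\Zb{\mathbf Z}
\def\cb{\mathbf c}\def\vb{\mathbf v}\def\wb{\mathbf w}\def\xb{\mathbf x}
\def\yb{\mathbf y}
\def\DC{\mathcal D}\def\EC{\mathcal E}\def\FC{\mathcal F}\def\LC{\mathcal L}
\def\RC{\mathcal R}\def\SC{\mathcal S}
\def\RG{\mathrm R\Gamma}\def\jj{\mathsf j}\def\IC{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tp}{top}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
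\numberwithin{equation}{section}

\begin{document}

\title{The cohomological amplitude of Deligne--Lusztig induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Gb$ be a connected reductive group with a Frobenius endomorphism $F$, and
let $\Pb$ be a parabolic subgroup with an $F$-stable Levi complement $\Lb$. A
representation $M$ of $\Lb^F$ defines a local system $\FC_M$ on the
Deligne--Lusztig variety $\Xb$ of $\Pb$. Deligne--Lusztig induction sends $M$
to the compactly supported cohomology of $\FC_M$. Suppose that $M$ lies in the
series of a semisimple element $s$ with $C^\circ_{\Gb^*}(s)\subset\Lb^*$. The
main theorem of Bonnaf\'e and Rouquier \cite[Theorem 10.7, Corollary 10.9]{BR}
says that $\FC_M$ is then clean, and that its cohomology sits in the single
degree $d=\dim\Xb$. Their Morita equivalence is deduced from this.

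\smallskip
Our aim is to remove the hypothesis on $s$ and to find the exact range of
degrees that replaces the single degree $d$.

Let $d_s$ be the number of roots of $\Pb$ which are not roots of $F(\Pb)$ and
whose coroot is trivial on $s$. With ordinary, integral or modular
coefficients, the cohomology lies between the degrees $d$ and $d+d_s$
(Theorem A), and this is optimal for every $\Pb$ and every $s$. The condition
$d_s=0$ is weaker than that of \cite{BR}. For any non-zero projective module in
the series, it is \emph{necessary and sufficient} both for cleanness and for
concentration in one degree (Corollary \ref{criterion}).

The main result (Theorem B) treats each irreducible character $\chi$ of $\Lb^F$
separately. The lowest degree in which $H^*_c(\Xb,\FC_\chi)$ is non-zero is
exactly $d$, and the highest is exactly $d+\delta(\chi)$, where
$$\delta(\chi)=\sum_{\Mb}\bigl(a^*(\jj^{\Mb}\cb)-a^*(\cb)\bigr).$$
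Here $\cb$ is the family of $\chi$, $a^*$ is Lusztig's $a$-function twisted by
the sign, and $\jj$ is truncated induction. The sum is over the Levi subgroups
$\Mb$, minimal among those properly containing $\Lb$, in which $\Pb$ and
$F(\Pb)$ differ. Nothing is assumed on the field of definition, on the centre
or on $\Pb$. In type $A$ we obtain the exact range for every projective module
as well, at every non-defining prime (Theorem C).

\smallskip
Later work on \cite{BR} has mainly extended the equivalence of categories: see
\cite{BDaR}, which also compares different parabolic subgroups, and
\cite{LY,E2}. Individual cohomology groups have been studied when $\Lb$ is a
torus, for instance in \cite{BDuR}, and for the particular varieties that occur
in the conjectures of Brou\'e, Digne and Michel \cite{Du,E3}. We know of no
earlier determination of the range of degrees for general $\Pb$ and $\chi$.

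\smallskip
The local systems $\FC_\chi$ are wildly ramified in general. In \cite{BR} they
are reached through tame local systems, and keeping track of degrees in that
argument gives Theorem A. However, that method does not distinguish between the
characters of one series. To separate them, we transfer the problem to perverse
sheaves on the space of horocycles (\S\ref{sec inter}), where induction becomes
a product of wall-crossing functors. Each wall raises degrees by an amount that
is controlled by two-sided cells (\S\ref{sec cells}).

\smallskip
The theorems are proved in \S\ref{sec mono}, \S\ref{sec exact} and
\S\ref{sec A}, and two geometric lemmas are postponed to \S\ref{appendix}. We
do not prove Theorem C outside type $A$. For the Suzuki and Ree groups we claim
only Theorem A.

\smallskip
Several of the tools are borrowed. The action of the long intertwining functor
on cells is a theorem of Bezrukavnikov, Finkelberg and Ostrik \cite{BFO}. It
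was applied to Deligne--Lusztig varieties in \cite{BDuR}, and Losev \cite{Lo}
has a parabolic version for category $\mathcal O$. The categories of
\S\ref{sec inter} are Eteve's \cite{E1}. Lemma \ref{beta} is a form of a
theorem of Eteve and of Zhu (see \cite{E1}), and is the analogue of a result on
character sheaves \cite{BFO,CY}. Estimates related to those of
\S\ref{sec cells} are studied for category $\mathcal O$ in \cite{KMM}.

\section{General notation}

\subsection{Rings, complexes}
Let $p\ne\ell$ be primes. Let $K$ be a sufficiently large finite extension of
$\mathbb Q_\ell$, with ring of integers $R$, maximal ideal $\mathfrak l$ and
residue field $k$. The ring $\Lambda$ is $K$, $R$ or $R/\mathfrak l^n$ with
$n\ge1$. Modules are finitely generated and Tate twists are omitted.

In a category with a perverse t-structure, a \emph{factor of $A$ in degree $i$}
is a composition factor of ${}^pH^i(A)$. We write $\tp(A)$ for the largest
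degree in which $A$ has a factor.

\subsection{Varieties}
The group $\Gb$ is defined over $\overline{\mathbb F}_p$, and $F$ comes from an
$\mathbb F_q$-structure. Let $\Vb$ be the unipotent radical of $\Pb$. Put
$$\Yb=\{g\Vb\mid g^{-1}F(g)\in\Vb F(\Vb)\},\qquad
\Xb=\{g\Pb\mid g^{-1}F(g)\in\Pb F(\Pb)\}.$$
These varieties are smooth of dimension $d=\dim\Vb/(\Vb\cap F(\Vb))$. The map
$\Yb\to\Xb$ is an $\Lb^F$-torsor, and $\FC_M$ is the local system attached to a
$\Lambda\Lb^F$-module $M$. We normalize the induction functors by
$$\RC M=\RG_c(\Xb,\FC_M)[d],\qquad \SC M=\RG(\Xb,\FC_M)[d].$$
They are derived tensor products with $\RG_c(\Yb)[d]$ and $\RG(\Yb)[d]$, which
are perfect on each side. Let $j:\Xb\to\overline\Xb$ be the inclusion into the
closure in $\Gb/\Pb$. We call $\FC_M$ \emph{clean} if
$j_!\FC_M\to\mathrm Rj_*\FC_M$ is an isomorphism.

\subsection{Series, walls}
Fix an $F$-stable maximal torus $\Tb$ in an $F$-stable Borel subgroup $\Bb_\Lb$
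of $\Lb$. Let $\Phi$ and $W$ be the root system and Weyl group of $\Gb$. A
subscript indicates the corresponding object for a subgroup.

Let $s\in\Lb^{*F^*}$ be semisimple and let $\EC(\Lb^F,s)$ be its rational
series. If the order of $s$ is invertible in $\Lambda$, let
$e_s\in\Lambda\Lb^F$ be the central idempotent of \cite[\S11.3]{BR}. Choose an
$\Lb^*$-conjugate $\lambda\in\Tb^*$ of $s$ and view it as a character of the
cocharacter lattice of $\Tb$. Put
$$\Phi(\lambda)=\{\alpha\in\Phi\mid\lambda(\alpha^\vee)=1\},\qquad
d_s=\bigl|\Phi(\lambda)\cap(\Phi_\Vb\setminus\Phi_{F(\Vb)})\bigr|.$$
The hypothesis $C^\circ_{\Gb^*}(s)\subset\Lb^*$ says that
$\Phi(\lambda)\subset\Phi_\Lb$, so it implies $d_s=0$. For a Levi subgroup
$\Mb\supset\Tb$, let $W_\Mb(\lambda)$ be the Weyl group of
$\Phi(\lambda)\cap\Phi_\Mb$. It is a parabolic subgroup of
$W(\lambda)=W_\Gb(\lambda)$.

A \emph{wall} of $\Lb$ is a Levi subgroup $\Mb$ of $\Gb$ that is minimal among
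those properly containing $\Lb$. Each root outside $\Phi_\Lb$ belongs to
exactly one wall. Let $\Qb$, $\Qb'$ be parabolic subgroups with Levi complement
$\Lb$. A wall $\Mb$ \emph{separates} them if $\Qb\cap\Mb\ne\Qb'\cap\Mb$. A
minimal gallery from $\Qb$ to $\Qb'$ crosses each separating wall once, and
crosses no other wall.

\subsection{Connected centre}\label{regular}
Choose a regular embedding $\Gb\subset\tilde\Gb$ as in \cite[\S4.1]{BR}, and
put $\tilde\Lb=\Lb Z(\tilde\Gb)$. Then
$\tilde\Yb=\tilde\Gb^F\times_{\Gb^F}\Yb=\Yb\times_{\Lb^F}\tilde\Lb^F$, whence
\begin{equation}\label{indres}
\tilde\RC\circ\Ind\simeq\Ind\circ\,\RC,\qquad
\mathrm{Res}\circ\tilde\RC\simeq\RC\circ\mathrm{Res}.
\end{equation}
Moreover $\RC$ commutes with conjugation by $\tilde\Lb^F$.

\section{Preliminaries on families}

\subsection{Weyl groups}
Let $W'$ be a Weyl group with sign character $\varepsilon$. For an irreducible
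representation $E$, let $a(E)$ and $b(E)$ be Lusztig's invariants, and put
$a^*(E)=a(E\otimes\varepsilon)$. Both $a$ and $a^*$ are constant on families.
We have $b\ge a$, with equality for exactly one member of each family, its
special representation.

We match two-sided cells with families by means of the basis
$\sum_yP_{y,x}(1)y$ of $\mathbb QW'$, and write $\preceq$ for the resulting
order. Thus the trivial representation corresponds to the longest element and
is the smallest family. The value of Lusztig's $a$-function on the cell of
$\cb$ is $a^*(\cb)$. We use the following facts from
\cite[Chapters 4 and 5]{Lu} and \cite{G2}.

\begin{itemize}
\item[(F1)] If $\cb\preceq\cb'$, then $a(\cb)\le a(\cb')$ and
$a^*(\cb)\ge a^*(\cb')$.
\item[(F2)] The sum of the reflections of $W'$ acts on $E$ by
$\omega(E)=a^*(E)-a(E)$.
\item[(F3)] Let $\cb$ be a family of a parabolic subgroup $W''$, with special
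representation $E$. Then $\Ind_{W''}^{W'}E$ has a unique constituent $\jj E$
with $b(\jj E)=b(E)$. It is special and has multiplicity one, and $\jj$ is
transitive. Let $\jj\cb$ be its family. If $E_1\in\cb$, every constituent $E'$
of $\Ind_{W''}^{W'}E_1$ satisfies $b(E')\ge b(E_1)$ and lies in a family
$\succeq\jj\cb$.
\end{itemize}

Let $\cb$ be a family of $W_\Lb(\lambda)$ and let $\Mb\supset\Lb$ be a Levi
subgroup. We write $\jj^\Mb$ for truncated induction to $W_\Mb(\lambda)$, and
put
$$\delta_\Mb(\cb)=a^*(\jj^\Mb\cb)-a^*(\cb).$$

\begin{lem}\label{delta}
We have $\delta_\Mb(\cb)\ge0$, with equality if and only if
$W_\Mb(\lambda)=W_\Lb(\lambda)$. The sum of the $\delta_\Mb(\cb)$ over all
walls $\Mb$ is $\delta_\Gb(\cb)$.
\end{lem}

\begin{proof}
Let $E\in\cb$ be special. Suppose that $W''=W_\Lb(\lambda)$ differs from
$W'=W_\Mb(\lambda)$. If $r\ne r'$ are reflections, the fixed space of $rr'$ is
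the intersection of their hyperplanes. As $W''$ is parabolic, the reflections
outside $W''$ therefore lie in distinct cosets of $W''$. For $0\ne e\in E$, the
sum of the reflections of $W'$ sends $1\otimes e\in\Ind E$ to
$$\omega(E)(1\otimes e)+\sum_{r\notin W''}r\otimes e .$$
The last sum is non-zero and orthogonal to $1\otimes e$. The operator is
self-adjoint, so it has an eigenvalue $\omega(E')>\omega(E)$, where $E'$ is a
constituent of $\Ind E$. By (F1)--(F3),
$$a^*(\jj^\Mb\cb)\ge a^*(E')=\omega(E')+a(E')>\omega(E)+a(E)=a^*(\cb).$$

Next, $\delta_\Mb(\cb)=\omega(\jj^\Mb E)-\omega(E)$. The unique copy of $E$ in
$\jj^\Gb E$ lies in a copy of $\jj^\Mb E$. So the sum of the reflections in
$W_\Mb(\lambda)\setminus W_\Lb(\lambda)$ acts on it by $\delta_\Mb(\cb)$. The
walls partition the reflections in $W(\lambda)\setminus W_\Lb(\lambda)$, and
the last assertion follows.
\end{proof}

\subsection{Characters}\label{characters}
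Suppose first that $Z(\Gb)$ is connected. The set $\Omega$ of $w\in W$ such
that $wF$ fixes $\lambda$ is then a coset $W(\lambda)w_1$ with $w_1\in W_\Lb$,
and $\Omega_\Lb=\Omega\cap W_\Lb$ is $W_\Lb(\lambda)w_1$. For $w\in\Omega$, the
character $\lambda$ defines a character $\theta_w$ of $\Tb^{wF}$, hence a
Deligne--Lusztig character $R_w$. For a virtual character $\gamma$ of $\Gb^F$,
put $f_\gamma(w)=\langle\gamma,R_w\rangle$. The group $W(\lambda)$ acts on the
functions on $\Omega$ by left translation. Lusztig's classification
\cite[Theorem 4.23]{Lu} gives:

\begin{itemize}
\item[(L1)] For $\rho\in\EC(\Gb^F,s)$, the isotypic components of $f_\rho$
belong to a single family, called the \emph{family of $\rho$}. The component
along its special representation is non-zero.
\end{itemize}

We write $a^*(\rho)$ for the value of $a^*$ on that family. All this applies to
$\Lb$ too. When the centre is not connected, the family of a character is
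defined to be that of any character of $\tilde\Gb^F$, or of $\tilde\Lb^F$,
above it. Two choices differ by a linear character and give the same family.

For $\chi\in\EC(\Lb^F,s)$ with family $\cb$, we define
$$\delta(\chi)=\sum_\Mb\delta_\Mb(\cb),$$
where $\Mb$ runs over the walls that separate $\Pb$ from $F(\Pb)$. This does
not depend on $\lambda$, since $W_\Lb$ preserves each wall. By Lemma
\ref{delta},
\begin{equation}\label{zero}
\delta(\chi)=0\iff d_s=0 .
\end{equation}
If $\chi$ is a semisimple character, its family is that of the trivial
representation, and $\delta(\chi)=d_s$.

\begin{lem}\label{extreme}
Suppose that $Z(\Gb)$ is connected. The virtual character $R_\Lb^\Gb(\chi)$ has
a constituent with family $\jj^\Gb\cb$, and a constituent $\rho$ with
$a^*(\rho)=a^*(\chi)$.
\end{lem}

\begin{proof}
Extend $f_\chi$ by zero outside $\Omega_\Lb$. The Mackey formula for a torus
and a Levi subgroup \cite{DL2} gives
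$$f_{R_\Lb^\Gb\chi}(w)=|W_\Lb(\lambda)|^{-1}
\sum_{x\in W(\lambda)}f_\chi(xwF(x)^{-1}).$$
This is induction of class functions from the coset $W_\Lb(\lambda)w_1F$ to the
coset $W(\lambda)w_1F$. Let $E\in\cb$ be special. By (L1) it is stable under
$w_1F$, and hence so is $\jj^\Gb E$. By (F3), the only member of $\cb$ in the
restriction of $\jj^\Gb E$ is $E$, with multiplicity one. Frobenius reciprocity
and (L1) now show that $f_{R_\Lb^\Gb\chi}$ has a non-zero component along
$\jj^\Gb E$.

Alvis--Curtis duality multiplies $f_\chi$, and hence the induced function, by
$\pm\varepsilon$. Applying the above to the dual of $\chi$, we find a
constituent of $R_\Lb^\Gb(\chi)$ with family
$\jj^\Gb(\cb\otimes\varepsilon)\otimes\varepsilon$. The value of $a^*$ on this
family is $a^*(\cb)$.
\end{proof}

\section{Monodromy and vanishing}\label{sec mono}

In this section the order of $s$ is invertible in $\Lambda$. We use the model
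$\Xb=\Xb_{I,v}$ of \cite[\S10, \S11.2]{BR} and a reduced decomposition $\vb$ of
$v$, which has length $d$. The series of $s$ becomes a set of pairs
$(\wb,\theta)$, where $\wb$ is a sequence of simple reflections of $W_I$ and
$\theta$ is a character of $\Tb^{\wb\vb F}$. Consider the perfect complexes of
$\Lambda\Lb^F$-modules
$$C_{\wb,\theta}=\RG(\Yb^{\Lb}(\wb))\,e_\theta\,[l(\wb)].$$
We need the generation theorem of \cite{BR} with some control of degrees.

\begin{lem}\label{generation}
Suppose that $\Lambda$ is a field. A class of complexes that contains these
$C_{\wb,\theta}$ and is closed under extensions, direct summands and $[1]$
contains all projective $\Lambda\Lb^Fe_s$-modules.
\end{lem}

\begin{proof}
Represent each $C_{\wb,\theta}$ by a minimal complex of projective modules. By
Lemma \ref{artin}, its terms are in degrees $\le0$. For an indecomposable
projective module $Q$, let $n(Q)$ be the least $l(\wb)$ such that $Q$ occurs in
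some $C=C_{\wb,\theta}$. This number exists, and when $l(\wb)=n(Q)$ the module
$Q$ occurs only in degree $0$
\cite[Lemma 8.8, Proposition 8.10, Theorem A]{BR}. Take such a $C$. The same
statement shows that the summands $Q'$ of its terms of negative degree have
$n(Q')<n(Q)$. We conclude by induction, using the triangle
$C^{<0}[-1]\to C^0\to C$.
\end{proof}

\begin{thA}
Let $M$ be a $\Lambda\Lb^Fe_s$-module. Then $H^i_c(\Xb,\FC_M)=0$ unless
$d\le i\le d+d_s$, and $H^i(\Xb,\FC_M)=0$ for $i>d$. If $d_s=0$, then $\FC_M$
is clean.
\end{thA}

\begin{proof}
The complexes $\RG_c(\Yb)e_s$ and $\RG(\Yb)e_s$ are perfect over
$\Lambda\Lb^F$. Group algebras over a field are self-injective. So the extreme
degrees of a minimal complex of projective modules are those of its cohomology
over the residue field. For the vanishing statements we may thus assume that
$\Lambda$ is a field and $M$ is projective. The same reduction holds for
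cleanness, by the projection formula.

Fix $(\wb,\theta)$, and put $n=l(\wb)$ and $r=n+d$. Let
$u:\Zb=\Xb(\wb\vb)\to\overline\Zb$ be the smooth compactification of
\cite[\S7]{BR}, with boundary divisors $D_1,\dots,D_r$. The proof of
\cite[Theorem 10.7]{BR} gives a proper map $\tau:\overline\Zb\to\overline\Xb$
with the following two properties.
\begin{itemize}
\item The open set $\Zb'=\tau^{-1}(\Xb)$ is the complement of
$D_{n+1}\cup\dots\cup D_r$.
\item The complex on $\Xb$ attached to $C_{\wb,\theta}[-n]$ is the direct image
from $\Zb$ of an iterated self-extension of the rank one local system $\LC$
defined by $\theta$.
\end{itemize}

By \cite[Proposition 7.3]{BR}, $\LC$ is unramified along $D_i$ if $\theta$ is
trivial on the norm of the coroot $\beta^\vee_{\wb\vb,i}$. Otherwise it is
ramified along every component of $D_i$. For $i>n$ the corresponding roots form
a $W_I$-translate of $\{\alpha>0\mid v^{-1}\alpha<0\}$. That set is $W_I$-stable
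and corresponds to $\Phi_\Vb\setminus\Phi_{F(\Vb)}$. So $\LC$ is unramified
along exactly $d_s$ of the divisors $D_{n+1},\dots,D_r$.

Put $A=\mathrm Ru_*\LC$. If $d_s=0$, then $A$ vanishes outside $\Zb'$. Proper
base change and Lemma \ref{generation} then give cleanness, just as in
\cite{BR}.

In general, $\RG_c(\Zb',A)$ is an iterated extension of the complexes
$\RG(D_J,A)[-|J|]$, where $J\subset\{n+1,\dots,r\}$ and
$D_J=\bigcap_{i\in J}D_i$. By Lemma \ref{snc}, only sets with $|J|\le d_s$
contribute. The open stratum of $D_J$ is the Deligne--Lusztig variety of a
sequence of length $r-|J|$. Lemmas \ref{artin} and \ref{snc} therefore place
$\RG(D_J,A)$ in degrees $\le r$. So $\RC C_{\wb,\theta}$ lies in degrees
$\le d_s$. The case $J=\emptyset$ shows that $\SC C_{\wb,\theta}$ lies in
degrees $\le0$.

By Lemma \ref{generation}, the same bounds hold for $\RC M$ and $\SC M$. The
bound on $\SC$ for the series of $s^{-1}$ and Poincar\'e duality show that
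$\RC M$ lies in degrees $\ge0$.
\end{proof}

\begin{rem}
This proof applies without change when only a power of $F$ is a Frobenius
endomorphism.
\end{rem}

\section{Intertwining functors}\label{sec inter}

{\it In this section $Z(\Gb)$ is connected, $\Lambda$ is $K$ or $k$, and the
order of $s$ is invertible in $\Lambda$.} All Borel subgroups contain $\Tb$,
and a superscript $-$ denotes the opposite subgroup. Put $\Bb=\Bb_\Lb\Vb$, with
unipotent radical $\Ub$.

\subsection{Definitions}
Let $\Bb_1$ be a Borel subgroup of $\Gb$ with unipotent radical $\Ub_1$.
Consider the quotient of the stack $\Ub_1\backslash\Gb/F(\Ub)$ by the action
$t\cdot g=tgF(t)^{-1}$ of $\Tb$. By Lang's theorem its points are the double
cosets $\Bb_1wF(\Bb)$. The stabilizer of such a point is an extension of
$\Tb^{wF}$ by a connected unipotent group.

The bounded constructible derived category of this stack splits according to
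the monodromy under left translation by $\Tb$. Let $\DC(\Bb_1)$ be the summand
of $\lambda$. For $w\in\Omega$, place the local system given by $\theta_w$ in
degree $\dim\Bb-\dim\Bb_1wF(\Bb)$. Let $\Delta_w$, $\nabla_w$ and $\IC_w$ be
its $!$-, $*$- and intermediate extensions. We normalize the t-structure so
that they are perverse. The $\IC_w$ are the simple objects, and
$[\Delta_w]=[\nabla_w]$ in the Grothendieck group. Let $f_A(w)$ be the Euler
characteristic of the stalk of $A$ at $w$. The map $A\mapsto f_A$ identifies
the Grothendieck group with $\mathbb Z^\Omega$.

The intertwining functor $I_{\Bb_1\to\Bb_2}:\DC(\Bb_1)\to\DC(\Bb_2)$ is left
averaging with compact support over $\Ub_2/(\Ub_1\cap\Ub_2)$, shifted by the
dimension of that space. Up to a translation, it is left convolution with a
standard object of the Hecke category. It has the following classical
properties, which reduce to rank one (see \cite{BBM} and \cite[\S3]{LY}).

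\begin{itemize}
\item[(I1)] It is an equivalence, whose inverse is the Verdier dual of
$I_{\Bb_2\to\Bb_1}$. It multiplies all the $f_A$ by the same sign.
\item[(I2)] If $\Bb_1\cap\Bb_3\subset\Bb_2$, then
$I_{\Bb_2\to\Bb_3}I_{\Bb_1\to\Bb_2}\simeq I_{\Bb_1\to\Bb_3}$.
\item[(I3)] We have $I_{\Bb_1\to\Bb_1^-}\nabla_w\simeq\Delta_w$.
\item[(I4)] It is t-exact if $\Bb_1$ and $\Bb_2$ contain the same roots of
$\Phi(\lambda)$.
\end{itemize}

We write $\Theta=I_{\Bb_1\to\Bb_1^-}$ and $\Pi=I_{\Bb_1^-\to\Bb_1}\Theta$, the
group $\Bb_1$ being clear from the context. The analogues for $\Lb$ are written
$\DC_\Lb$, $\Theta_\Lb$ and $\Pi_\Lb$.

\subsection{Passing from $\Lb$ to $\Gb$}
Let $\Qb$, $\Qb'$ be parabolic subgroups with Levi complement $\Lb$. A Borel
subgroup of $\Lb$ lifts to Borel subgroups of $\Qb$ and $\Qb'$, and
$I_{\Qb\to\Qb'}$ denotes the intertwining functor between the two lifts. By
(I2), it commutes with a change of the Borel subgroup of $\Lb$.

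Restriction to $\Lb$, suitably shifted, identifies the complexes on the stratum
$\Qb F(\Pb)$ with $\DC_\Lb$ in a t-exact way. Let $\iota_!^\Qb$ and
$\iota_*^\Qb$ be the two extension functors from $\DC_\Lb$ to $\DC$. The first
is right t-exact. For $\Qb=F(\Pb)$ the stratum is closed, and we write $\iota$.
The definition of averaging gives
\begin{equation}\label{iota}
\iota_!^\Qb\simeq I_{F(\Pb)\to\Qb}\,\iota,\qquad
\iota_*^\Qb\simeq I_{\Qb\to F(\Pb)}^{-1}\,\iota .
\end{equation}
Put $\Pb'=F(\Pb)^-$ and $\kappa=\iota_!^{\Pb'}$. This stratum is open, so the
right adjoint $\kappa^*$ of $\kappa$ is restriction.

\begin{lem}\label{rotation}
We have $\Theta\,\iota_!^\Pb\simeq I_{\Pb'\to\Pb^-}\,\kappa\,\Theta_\Lb$ and
$\Pi\,\iota_*^\Pb\simeq I_{\Pb'\to\Pb}\,\kappa\,\Pi_\Lb$.
\end{lem}

\begin{proof}
By (I2), $I_{\Qb\to\Qb^-}\simeq I_{\Qb'\to\Qb^-}I_{\Qb\to\Qb'}$ for all $\Qb$
and $\Qb'$. Hence
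\begin{align*}
I_{\Pb\to\Pb^-}I_{F(\Pb)\to\Pb}&\simeq I_{\Pb'\to\Pb^-}I_{F(\Pb)\to\Pb'},\\
I_{\Pb^-\to\Pb}I_{\Pb\to\Pb^-}I_{\Pb\to F(\Pb)}^{-1}
&\simeq I_{\Pb^-\to\Pb}I_{F(\Pb)\to\Pb^-}
\simeq I_{\Pb'\to\Pb}I_{F(\Pb)\to\Pb'} .
\end{align*}
Now use \eqref{iota} and the fact that the intertwining functors of $\Lb$
commute with all these functors.
\end{proof}

\subsection{Horocycles}
The Lang map defines a smooth morphism from $\Gb/\Bb$ to the stack attached to
$\Bb$. Pulling back and taking cohomology gives a functor
$\ch:\DC(\Bb)\to D^b(\Lambda\Gb^F)$. It sends $\Delta_w$, $\nabla_w$ and
$\IC_w$ to the compactly supported, ordinary and intersection cohomology of a
Deligne--Lusztig variety with coefficients in $\theta_w$, shifted by its
dimension. Let $h$ be the right adjoint of $\ch$, and put $\beta=\Theta h$.

The inverse image of $\Xb$ in $\Gb/\Bb$ is $\Yb\times_{\Lb^F}\Lb/\Bb_\Lb$.
Smooth base change and the K\"unneth formula give
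\begin{equation}\label{transitivity}
\ch\circ\,\iota_!^\Pb\simeq\RC\circ\ch_\Lb,\qquad
\ch\circ\,\iota_*^\Pb\simeq\SC\circ\ch_\Lb .
\end{equation}

\begin{lem}\label{beta}
The functor $\beta$ is t-exact. If the ordinary or Brauer character of a module
$M$ is $\sum n_\rho\rho$ with $\rho\in\EC(\Gb^F,s)$, then
$f_{\beta M}=\pm\sum n_\rho f_\rho$.
\end{lem}

\begin{proof}
Define $\hat\Delta_w$ like $\Delta_w$, with the projective cover of $\theta_w$
in place of $\theta_w$. The complex $\ch\hat\Delta_w$ is perfect. By Lemma
\ref{artin}, it is a complex of projective modules in degrees $\ge0$. So
$\Hom(\hat\Delta_w,hM[i])=0$ for $i>0$. These groups compute the costalks of
$hM$, which is therefore an iterated extension of objects $\nabla_w[i]$ with
$i\ge0$. By (I3), $\beta M$ lies in degrees $\le0$.

By (I3) again, $\Hom(\Delta_w,\beta M[i])=\Hom(\ch\nabla_w,M[i])$. This
vanishes for $i<0$ by Lemma \ref{artin}, so $\beta M$ lies in degrees $\ge0$.

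The last assertion follows by taking the Euler characteristic of
$\Hom(\hat\Delta_w,hM[*])$. When $\Lambda=k$, note that among the lifts of
$\theta_w$, only the one of order prime to $\ell$ lies in the series of $s$.
\end{proof}

\section{Cells and wall crossing}\label{sec cells}

{\it In this section $Z(\Gb)$ is connected and $\Lambda=K$.}

\subsection{Filtration by families}
A Borel subgroup $\Bb_1$ defines a Coxeter structure on $W(\lambda)$. Let $w_1$
now be the element of $\Omega$ with the smallest stratum, and give
$\IC_{xw_1}$ the label $x\in W(\lambda)$. We recall three results.

\begin{itemize}
\item[(H1)] \cite[\S5 and Theorem 9.2]{LY} The neutral block of the Hecke
category with monodromy $\lambda$ is monoidally equivalent to the ordinary
Hecke category of a group with Weyl group $W(\lambda)$. The other blocks are
obtained from it by convolution with clean objects. These equivalences respect
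standard, costandard and simple objects.
\item[(H2)] \cite{G1} Let $W_J$ be a standard parabolic subgroup, let
$x\in W_J$, and let $y$ be minimal in $W_Jy$. Then
$[\IC_{xy}]-[\IC_x*\Delta_y]$ is a combination of classes
$[\IC_{x'}*\Delta_{y'}]$ of the same form, with $y'<y$ and with the cell of
$x'$ in $W_J$ being $\preceq$ that of $x$.
\item[(H3)] \cite[Proposition 4.1]{BFO}, see also \cite{BDuR}. On the
subquotient of the Hecke category attached to a cell $\cb$, convolution with
$\Delta_{w_0}[a^*(\cb)]$ is a t-exact equivalence.
\end{itemize}

Factors can be read off after forgetting the equivariance under $\Tb$. So, by
(H1), the factors of $I_{\Bb_1\to\Bb_2}^{\pm1}N$, for $N$ simple, can be
computed in the ordinary Hecke category of $W(\lambda)$. There
$I_{\Bb_1\to\Bb_2}$ becomes $\Delta_u*-$, where $u\in W(\lambda)$ carries the
positive system of $\Phi(\lambda)$ defined by $\Bb_2$ to the one defined by
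$\Bb_1$.

Let $\Mb$ be a Levi subgroup that is standard for $\Bb_1$, so that
$W_\Mb(\lambda)$ is a standard parabolic subgroup $W_J$. Let $N$ be simple,
with label $xy$ as in (H2). We write $\cb_\Mb(N)$ for the family of
$W_\Mb(\lambda)$ attached to $x$. Call \emph{ideal} a set of families that is
closed under going down. Then (H2) implies:

\begin{itemize}
\item[$(*)$] For each ideal, the $f_N$ with $\cb_\Mb(N)$ in the ideal form a
basis of the sum of the corresponding $W_\Mb(\lambda)$-isotypic components of
$\mathbb Q^\Omega$.
\end{itemize}

For a family $\cb$ of $W_\Mb(\lambda)$, let $\DC_{\preceq\cb}$ consist of the
objects whose factors $N$ all satisfy $\cb_\Mb(N)\preceq\cb$. Define
$\DC_{\prec\cb}$ likewise. Let $\tp_\cb(A)$ be the largest degree in which $A$
has a factor with $\cb_\Mb(N)=\cb$.

\begin{prop}\label{half}
Suppose that $\Mb$ is standard for $\Bb_1$ and $\Bb_2$, and put
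$I=I_{\Bb_1\to\Bb_2}$.
\begin{enumerate}
\item The functors $I$ and $I^{-1}$ preserve $\DC_{\preceq\cb}$ and
$\DC_{\prec\cb}$.
\end{enumerate}
Suppose moreover that $\Bb_2$ is obtained from $\Bb_1$ by replacing
$\Bb_1\cap\Mb$ with its opposite.
\begin{enumerate}\setcounter{enumi}{1}
\item The functor $I[a^*(\cb)]$ induces a t-exact equivalence between the
quotients $\DC_{\preceq\cb}/\DC_{\prec\cb}$.
\item If $N$ is simple and $N'$ is a factor of $IN$ in degree $i$, then
$i\le a^*(\cb_\Mb(N'))$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in the Hecke category of $W(\lambda)$, with $x$ and $y$ as in (H2). The
object $\IC_x*\Delta_y$ is the extension by zero of $\IC_{xy}$ from the stratum
$W_Jy$. It is perverse, because extension by zero is right t-exact and
$-*\Delta_y$ is left t-exact. It maps onto $\IC_{xy}$. By (H2), the factors
$\IC_{x'y'}$ of the kernel have $y'<y$ and $x'\preceq x$. So the part of
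$\DC_{\preceq\cb}$ in degrees $\le0$ is generated, under extensions and $[1]$,
by the $\IC_x*\Delta_y$ with $x\preceq\cb$.

It follows that $\DC_{\preceq\cb}$ is stable under left convolution with
objects supported on $W_J$. It is also stable under all right convolutions,
since $\Delta_{x'y}=\Delta_{x'}*\Delta_y$. By (I2), $I$ is composed of an
intertwining functor inside $\Mb$ and one that leaves $\Bb_1\cap\Mb$ unchanged.
The first kind has just been treated. For the second, $u$ sends the simple
roots of $W_J$ to simple roots, and
$\Delta_u*\IC_x\simeq\IC_{uxu^{-1}}*\Delta_u$. Indeed both sides are the
extension by zero of $\IC_{ux}$ from the stratum $uW_J$. This identity and
stability on the right prove (1), for $I$ and for $I^{-1}$.

In (2) and (3), $u$ is the longest element $w_J$ of $W_J$. Apply (H3) for $W_J$
to the generators $\IC_x*\Delta_y$. It shows that $I[a^*(\cb)]$ and its inverse
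are both right t-exact on the quotients. This proves (2).

The object $\Delta_{w_J}$ is perverse. By the decomposition theorem and the
definition of the $a$-function, a factor $\IC_z$ of $\Delta_{w_J}*\IC_x$ can
only occur in degrees at most the value of $a^*$ on the family of $z$. By (H2)
and (F1), the inequality in (3) then holds for the factors of
$I(\IC_x*\Delta_y)$. It is preserved by extensions and by $[1]$, and (3)
follows.
\end{proof}

\subsection{Crossing walls}

\begin{prop}\label{wall}
Let $\cb$ be a family of $W_\Lb(\lambda)$ and let $A\in\DC_{\preceq\cb}$. Then
$$\tp_\cb(I_{\Qb\to\Qb'}A)\le\tp_\cb(A)+\sum_\Mb\delta_\Mb(\cb),$$
where $\Mb$ runs over the walls separating $\Qb$ from $\Qb'$.
\end{prop}

\begin{proof}
By (I2) and Proposition \ref{half}(1), we may assume that there is just one
separating wall $\Mb$, and that $A$ is simple with $\cb_\Lb(A)=\cb$. Both $\Lb$
and $\Mb$ are then standard for all the Borel subgroups involved.

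Let $N$ be any simple object with $\cb_\Lb(N)=\cb$, and put $\cb'=\cb_\Mb(N)$.
We claim that $\cb'\succeq\jj^\Mb\cb$. Let $e\in\mathbb QW_\Lb(\lambda)$ and
$e'\in\mathbb QW_\Mb(\lambda)$ be the central idempotents of $\cb$ and $\cb'$.
Consider the span of the $f_{N'}$ with $\cb_\Lb(N')\prec\cb$ or
$\cb_\Mb(N')\prec\cb'$. By $(*)$, it is stable under $e$ and $e'$, and modulo
this span $f_N$ is non-zero and fixed by both. Hence $ee'\ne0$, and the claim
follows from (F3).

Now compose $I_{\Qb\to\Qb'}$ with the intertwining functor that reverses the
Borel subgroup of $\Lb$. The result is the functor $I$ that reverses the Borel
subgroup of $\Mb$. By the claim, (F1) and Proposition \ref{half}(3) for $\Mb$,
we have $\tp_\cb(IA)\le a^*(\jj^\Mb\cb)$. By Proposition \ref{half}(2) for
$\Lb$, we have $\tp_\cb(IA)=\tp_\cb(I_{\Qb\to\Qb'}A)+a^*(\cb)$.
\end{proof}

\subsection{Orthogonality}
Proposition \ref{wall} says nothing about the factors in smaller families. The
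next lemma allows us to ignore them. Let $\cb$ be a family of $W_\Mb(\lambda)$,
where $\Mb$ is standard.

\begin{lem}\label{orthogonal}
The left and right orthogonals of $\DC_{\prec\cb}$ are equal.
\end{lem}

\begin{proof}
As $\Lambda=K$, the heart of $\DC(\Bb_1)$ is a highest weight category, and
$\DC(\Bb_1)$ is its derived category (see \cite[\S3]{BGS} and \cite{E1}).
Property (I3) implies, as in \cite{BBM}, that $\Theta$ sends injective objects
to tilting objects and tilting objects to projective objects. It also implies
that $\Pi$ is the identity on the Grothendieck group.

By BGG reciprocity and $[\Delta_w]=[\nabla_w]$, the injective hull and the
projective cover of a simple object have the same class. So $\Pi$ sends the one
to the other. Using minimal resolutions, we see that $\Pi$ maps the right
orthogonal of $\DC_{\prec\cb}$ onto the left orthogonal. But $\Pi^{\pm1}$
preserve $\DC_{\prec\cb}$, so $\Pi$ maps the right orthogonal onto itself.
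\end{proof}

We say that $A$ has \emph{type $\cb$} if it lies in $\DC_{\preceq\cb}$ and is
orthogonal to $\DC_{\prec\cb}$. This property is preserved by the functors of
Proposition \ref{half}(1). If $A$ has type $\cb$, the head of its highest
cohomology object and the socle of its lowest one have no factor in
$\DC_{\prec\cb}$. Hence its extreme degrees can be computed in
$\DC_{\preceq\cb}/\DC_{\prec\cb}$. In particular $\tp(A)=\tp_\cb(A)$.

\begin{coro}\label{bound}
Let $\cb$ be a family of $W_\Lb(\lambda)$ and let $A\in\DC_\Lb$ have type
$\cb$. Then
$$\tp(I_{\Pb'\to\Qb}\,\kappa A)\le\tp(A)+\sum_\Mb\delta_\Mb(\cb),$$
where $\Mb$ runs over the walls separating $\Pb'$ from $\Qb$.
\end{coro}

\begin{proof}
The functors $\iota$ and $\kappa^*$ are t-exact and send simple objects to
simple objects or to zero. On functions they are, up to sign, extension by zero
from $\Omega_\Lb$ and restriction to $\Omega_\Lb$. By $(*)$ they respect the
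filtrations by families. So $\kappa A\in\DC_{\preceq\cb}$ by \eqref{iota}, and
$\kappa A$ is orthogonal to $\DC_{\prec\cb}$ by adjunction. Thus
$I_{\Pb'\to\Qb}\kappa A$ has type $\cb$. Since $\kappa$ is right t-exact,
Proposition \ref{wall} gives the bound.
\end{proof}

\begin{coro}\label{pure}
Let $\rho\in\EC(\Gb^F,s)$ have family $\cb$. Then $h\rho$, $\Theta h\rho$ and
$\Pi h\rho$ are non-zero and of type $\cb$. They are concentrated in degrees
$-a^*(\rho)$, $0$ and $a^*(\rho)$ respectively.
\end{coro}

\begin{proof}
By Lemma \ref{beta}, (L1) and $(*)$, $\Theta h\rho$ is a non-zero perverse
object of $\DC_{\preceq\cb}$. Hence $h\rho\in\DC_{\preceq\cb}$.

Let $N$ be simple. By \cite[Theorem 3.8]{Lu}, the character of each cohomology
group of $\ch N$ is a combination of almost characters attached to families
$\preceq\cb_\Gb(N)$. So $\rho$ does not occur in $\ch N$ if
$\cb_\Gb(N)\prec\cb$. By adjunction, $h\rho$ has type $\cb$, and hence so do
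the other two objects. The degrees are given by Proposition \ref{half}(2) for
$\Mb=\Gb$.
\end{proof}

\section{The amplitude of the Lusztig functors}\label{sec exact}

\subsection{Irreducible characters}
The centre of $\Gb$ is again arbitrary.

\begin{thB}
Let $\chi$ be an irreducible character of $\Lb^F$, with family $\cb$.
\begin{enumerate}
\item The group $H^i_c(\Xb,\FC_\chi)$ vanishes unless
$d\le i\le d+\delta(\chi)$. It is non-zero for $i=d$ and for
$i=d+\delta(\chi)$.
\item If an irreducible character $\rho$ of $\Gb^F$ occurs in
$H_c^{d+i}(\Xb,\FC_\chi)$, then
$$\delta(\chi)-\bigl(a^*(\jj^\Gb\cb)-a^*(\rho)\bigr)\le i\le
a^*(\rho)-a^*(\chi).$$
\end{enumerate}
In particular, the part of the cohomology with family $\jj^\Gb\cb$ is
concentrated in the single degree $d+\delta(\chi)$.
\end{thB}

\begin{proof}
Let $\tilde\chi$ be a character of $\tilde\Lb^F$ above $\chi$. By
\eqref{indres}, the restriction of $\tilde\RC\tilde\chi$ is a sum of conjugates
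of $\RC\chi$. So we may assume that $Z(\Gb)$ is connected.

Put $A=h_\Lb\chi$. It is non-zero, so the counit $\ch_\Lb A\to\chi$ is
non-zero, and it splits because $K\Lb^F$ is semisimple. By
\eqref{transitivity}, $\RC\chi$ is a direct summand of $\ch\iota_!^\Pb A$, and
$\SC\chi$ is a direct summand of $\ch\iota_*^\Pb A$. We use Corollary
\ref{pure} for both $\chi$ and $\rho$.

Suppose that $\rho$ occurs in $H_c^{d+i}(\Xb,\FC_\chi)$. Then $i\ge0$ by
Theorem A, and
$$\Hom(\iota_!^\Pb A,\,h\rho[-i])\ne0 .$$
The source lies in degrees $\le-a^*(\chi)$ and the target in degree
$i-a^*(\rho)$. Hence $i\le a^*(\rho)-a^*(\chi)$.

Apply $\Theta$. By Lemma \ref{rotation},
$$\Hom(I_{\Pb'\to\Pb^-}\kappa\,\Theta_\Lb A,\ \Theta h\rho[-i])\ne0 .$$
The walls separating $\Pb'$ from $\Pb^-$ are those separating $F(\Pb)$ from
$\Pb$. So the source lies in degrees $\le\delta(\chi)$, by Corollary
\ref{bound}. The target lies in degree $i$, whence $i\le\delta(\chi)$.

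Suppose next that $\rho$ occurs in $H^{d-i}(\Xb,\FC_\chi)$. Then
$\Hom(\iota_*^\Pb A,h\rho[i])\ne0$, and applying $\Pi$ gives
$$\Hom(I_{\Pb'\to\Pb}\,\kappa\,\Pi_\Lb A,\ \Pi h\rho[i])\ne0 .$$
The walls separating $\Pb'$ from $\Pb$ are those that do not separate $F(\Pb)$
from $\Pb$. By Corollary \ref{bound} and Lemma \ref{delta}, the source lies in
degrees at most
$$a^*(\chi)+\delta_\Gb(\cb)-\delta(\chi)=a^*(\jj^\Gb\cb)-\delta(\chi).$$
The target lies in degree $a^*(\rho)-i$. So $i$ satisfies the left inequality
of (2). Poincar\'e duality turns this into the statement about $H_c^{d+i}$,
because passing to contragredients replaces $\lambda$ by $\lambda^{-1}$ and
changes neither the families nor $\delta$.

Finally, the two constituents given by Lemma \ref{extreme} occur in the
cohomology. The inequalities just proved force the first into degree
$d+\delta(\chi)$ and the second into degree $d$.
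\end{proof}

\begin{rem}
Let $\chi$ be a unipotent character in type $A$. Suppose that a wall joins two
diagonal blocks on which $\chi$ has partitions $\mu$ and $\nu$. Its
contribution is then $\sum_i\mu_i\nu_i$. For example, take
$\Gb^F=\mathrm{GU}_n(q)$ and
$\Lb^F=\mathrm{GU}_{n-1}(q)\times\mathrm{GU}_1(q)$, so that $\Xb$ is the
complement of the Fermat hypersurface of degree $q+1$ in $\mathbb P^{n-1}$. The
cohomology with coefficients in $\chi_\mu$ begins in degree $n-1$ and ends in
degree $n-1+\mu_1$.
\end{rem}

\subsection{Cleanness and concentration}
Applied to a semisimple character, Theorem B shows that both bounds of Theorem
A on $H_c^*$ are attained for $M=\Lambda\Lb^Fe_s$. It also gives the exact
hypothesis for the theorem of Bonnaf\'e and Rouquier.

\begin{coro}\label{criterion}
Let $s$ have order invertible in $\Lambda$, and let $Q$ be a non-zero
projective $\Lambda\Lb^Fe_s$-module, for instance a block. The following are
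equivalent:
\begin{enumerate}
\item $d_s=0$;
\item $\FC_Q$ is clean;
\item the canonical map $\RG_c(\Xb,\FC_Q)\to\RG(\Xb,\FC_Q)$ is an isomorphism;
\item $H^*_c(\Xb,\FC_Q)$ is concentrated in one degree.
\end{enumerate}
\end{coro}

\begin{proof}
Theorem A and the properness of $\overline\Xb$ give
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. Suppose that $d_s>0$. If
$\Lambda=K$, then (4) fails by Theorem B and \eqref{zero}.

Otherwise, lift $Q$ to a projective $R\Lb^F$-module, with character $\psi$. The
regular character is uniform \cite[Proposition 7.5]{DL}, so
$\langle\psi,R_{\Tb'}^\Lb(\theta)\rangle\ne0$ for some $(\Tb',\theta)$. As
$\psi$ vanishes on $\ell$-singular elements, we may replace $\theta$ by its
$\ell'$-part. So $\psi$ has a constituent in $\EC(\Lb^F,s)$. By Theorem B and
\eqref{zero}, the minimal complex of free $R$-modules that computes the
cohomology has at least two non-zero terms. After tensoring with
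$R/\mathfrak l^n$ it has cohomology in its two extreme degrees. Thus (4) fails
over $R$ and over each $R/\mathfrak l^n$.
\end{proof}

\begin{rem}
Condition (1) is strictly weaker than $C^\circ_{\Gb^*}(s)\subset\Lb^*$, even
when $\Xb$ is irreducible. In $\mathrm{GL}_4$, take the variety of
$w=(13)(24)$ and $s=(x,x,x^q,x^q)$ with
$x\in\mathbb F_{q^2}\setminus\mathbb F_q$. Then $\Lb$ is a torus, $s$ is not
regular, $d=4$ and $d_s=0$.
\end{rem}

\section{Projective modules in type $A$}\label{sec A}

Theorem B leaves open whether torsion can occur above the last rational
cohomology group. In type $A$ we exclude this for projective coefficients. The
theory of cells is replaced by a count of double cosets, which is valid in any
characteristic.

\subsection{Two diagonal blocks}
Consider the Hecke category of $\mathrm{GL}_{a+b}$ with coefficients in $k$.
Let $W_J=\mathfrak S_a\times\mathfrak S_b$, $v=w_0w_J$ and $J'=vJv^{-1}$. The
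bound below is the length of the corresponding Rickard complex in \cite{CR}.

\begin{lem}\label{rickard}
Let $x\in\mathfrak S_{a+b}$. If $\IC_z$ is a factor of $\Delta_v*\Delta_x$ in a
degree $>\min(a,b)$, then $z$ has a left descent in $J'$.
\end{lem}

\begin{proof}
Let $m(A)$ be the largest degree in which $\Delta_v*A$ has a factor with no
left descent in $J'$. A descent amounts to equivariance under a minimal
parabolic subgroup. So convolution on one side preserves descents on the other
side. Likewise $\Delta_v*-$ turns a left descent in $J$ into one in $J'$, and
its inverse does the reverse. We have $\Delta_x=\Delta_{w_0}*\nabla_{w_0x}$,
and $-*\nabla_{w_0x}$ is right t-exact. Hence $m(\Delta_x)\le m(\Delta_{w_0})$.

Now forget the equivariance under the torus on the right. We obtain a highest
weight category, in which $\Delta_{w_0}*-$ sends tilting objects to projective
objects \cite{BBM,AR}. Let $T$ be the indecomposable tilting object of
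$w_{J'}$. Then $P=\Delta_{w_0}*T$ is the projective cover of $\IC_{w_Jw_0}$,
and it is filtered by objects $\Delta_{yw_0}$ with $y\in W_J$. Each of these
embeds in $\Delta_{w_0}$, and every factor of the cokernel has a left descent
in $J$. Therefore $m(P)=m(\Delta_{w_0})$.

We have $\Delta_v*P\simeq\Delta_{w_0}*\Delta_{v^{-1}}*T$. Since $v^{-1}$ is
minimal in $v^{-1}W_{J'}$, the object $\Delta_{v^{-1}}*T$ has a standard
filtration. Let $T^0\to\dots\to T^n$ be its minimal tilting coresolution. For
each $i$, the truncation $T^{\ge i}$ resolves an object with a standard
filtration. Restrict it to an open stratum of its support. The differentials
become zero by minimality, so the corresponding tilting object occurs in $T^i$
and in no later term. Thus at least $n+1$ distinct indecomposable objects occur
in $T^\bullet$.

The complex $\Delta_{w_0}*T^\bullet$ is the minimal complex of projective
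objects representing $\Delta_v*P$. In particular $m(P)\le n$. If the projective
cover of $\IC_z$ occurs in it, then $\Hom(\Delta_v*P,\IC_z[*])\ne0$. This means
that $\IC_{w_Jw_0}$ is a factor of $\nabla_{v^{-1}}*\IC_z$. But
$w_Jw_0=w_0w_{J'}$ has no left descent in $J$ and no right descent in $J'$. So
$z$ is minimal in $W_{J'}zW_{J'}$. There are $\min(a,b)+1$ such double cosets,
whence $n\le\min(a,b)$.
\end{proof}

\subsection{The integral theorem}

\begin{thC}
Suppose that all components of $\Phi$ have type $A$. Let $Q$ be a non-zero
projective $R\Lb^F$-module, and let $\delta(Q)$ be the maximum of
$\delta(\chi)$ over the constituents $\chi$ of $K\otimes Q$. Then, for each
ring $\Lambda$, the group $H^i_c(\Xb,\FC_{\Lambda\otimes Q})$ vanishes unless
$d\le i\le d+\delta(Q)$, and it is non-zero at both ends of this interval.
\end{thC}

\begin{proof}
By \eqref{indres} we may assume that $Z(\Gb)$ is connected. We may also assume
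that $Q$ is the projective cover of a simple $k\Lb^Fe_s$-module $M$. By
Theorems A and B and the universal coefficient formula, it suffices to find a
constituent $\chi$ of $K\otimes Q$ such that $\RC(k\otimes Q)$ lies in degrees
$\le\delta(\chi)$. We use \S\ref{sec inter} with $\Lambda=k$.

\smallskip
\emph{Choice of $\chi$.} All characters of $\Lb^F$ are uniform. Hence the
Brauer character of $M$ is the restriction of a combination $\sum n_\chi\chi$
with $\chi\in\EC(\Lb^F,s)$. As $\sum n_\chi\langle K\otimes Q,\chi\rangle=1$,
some constituent $\chi$ of $K\otimes Q$ has $n_\chi\ne0$. Its family consists
of one representation $E$, and no other member of $\EC(\Lb^F,s)$ has that
family. Up to sign, $f_\chi$ is the character of an extension of $E$ on the
coset $W_\Lb(\lambda)w_1F$.

In type $A$, $\Phi(\lambda)\cap\Phi_\Lb$ is the root system of a Levi subgroup.
So it is standard for some Borel subgroup $\Bb_1$ of $\Lb$ that contains the
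same roots of $\Phi(\lambda)$ as $\Bb_\Lb^-$. Write $E$ as the truncated
induction of the sign of a standard parabolic subgroup $W_1$ of
$W_\Lb(\lambda)$. Then $W_1$ is the Weyl group of a Levi subgroup $\Lb_1$ that
is standard for $\Bb_1$.

Call a simple perverse sheaf \emph{generic} if it is not equivariant on the
left under the $\mathrm{SL}_2$ of any simple root of $\Lb_1$. If $N$ is not
generic, then $f_N$ is fixed by a reflection of $W_1$, so it is killed by the
sign idempotent of $W_1$. That idempotent does not kill $f_\chi$. The functor
$\beta_1=I_{\Bb_\Lb^-\to\Bb_1}\beta_\Lb$ is t-exact, by (I4) and Lemma
\ref{beta}. The same lemma now shows that $\beta_1M$ has a generic factor.

\smallskip
\emph{Crossing the walls.} We claim that, for $A$ perverse, the generic factors
of $I_{\Pb^-\to\Pb'}A$ lie in degrees $\le\delta(\chi)$. Here the functor is
formed with the Borel subgroup $\Bb_1$ of $\Lb$. Decompose it along a minimal
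gallery of parabolic subgroups with Levi complement $\Lb_1$. Each step
preserves equivariance under the groups $\mathrm{SL}_2$ above, so it preserves
the objects without generic factors.

A step exchanges two diagonal blocks of $\Lb_1$, of sizes $a$ and $b$. If the
roots joining them are not in $\Phi(\lambda)$, the step is t-exact by (I4).
Otherwise we check that it raises the top degree of the generic factors by at
most $\min(a,b)$. It is enough to do this on standard objects. These are
extensions by zero from orbits of the parabolic subgroup of type $A_{a+b-1}$
that joins the two blocks. Extension by zero commutes with the step, is right
t-exact and preserves equivariance. On such an orbit the monodromy can be
removed by a twist of rank one, because $\lambda$ is trivial on the coroots of
$A_{a+b-1}$. Lemma \ref{rickard} then applies.

The total is the sum of $\min(a,b)$ over the pairs of blocks joined by a root
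in $\Phi(\lambda)\cap(\Phi_\Vb\setminus\Phi_{F(\Vb)})$. Now the truncated
induction of the sign from $\prod_i\mathfrak S_{\nu_i}$ to
$\mathfrak S_{\sum\nu_i}$ has $a^*=\sum_{i<i'}\min(\nu_i,\nu_{i'})$. By
transitivity of $\jj$, the pairs that belong to a wall $\Mb$ of $\Lb$
contribute $\delta_\Mb(\{E\})$. So the total is $\delta(\chi)$, as claimed.

By Verdier duality, the generic factors of $I_{\Pb'\to\Pb^-}^{-1}A$ lie in
degrees $\ge-\delta(\chi)$ for $A$ perverse.

\smallskip
\emph{Conclusion.} Let ${}^*\RC$ be the right adjoint of $\RC$. Taking right
adjoints in \eqref{transitivity} and in Lemma \ref{rotation} gives
$$\beta_\Lb\circ{}^*\RC\simeq\kappa^*\circ I_{\Pb'\to\Pb^-}^{-1}\circ\beta .$$
Let $S$ be a simple $k\Gb^F$-module. Changing the Borel subgroup of $\Lb$ to
$\Bb_1$, we obtain $\beta_1({}^*\RC S)\simeq\kappa^*I_{\Pb'\to\Pb^-}^{-1}A$
with $A$ perverse. Its generic factors lie in degrees $\ge-\delta(\chi)$. So
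$M$ is not a composition factor of $H^i({}^*\RC S)$ for $i<-\delta(\chi)$. In
other words, $\Hom(\RC(k\otimes Q),S[i])=0$ for $i<-\delta(\chi)$. As this
holds for every $S$, the complex $\RC(k\otimes Q)$ lies in degrees
$\le\delta(\chi)$.
\end{proof}

\begin{rem}
In any type, Theorems A and B give the conclusion of Theorem C for a projective
$R\Lb^Fe_s$-module that contains a semisimple character of $\EC(\Lb^F,s)$. We
have not proved it for all projective modules.
\end{rem}

\section{Appendix: two geometric lemmas}\label{appendix}

Here $\Lambda$ is a field, and $\LC$ is a local system of rank one and of
finite order prime to $p$.

\subsection{Vanishing below the middle degree}
For the local systems $\FC_\theta$, the next lemma also follows from \cite{E1}.
The proof given here uses the reduction of \cite[Theorem 1.6]{DL}.

\begin{lem}\label{artin}
Let $\xb$ be a sequence of $r$ simple reflections, and let $\LC$ live on the
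Deligne--Lusztig variety $\Xb(\xb)$. Then $H^i_c(\Xb(\xb),\LC)=0$ for $i<r$,
and $H^i(\Xb(\xb),\LC)=0$ for $i>r$.
\end{lem}

\begin{proof}
The two statements are Poincar\'e dual, and we prove the first by induction on
$r$. Braid moves and the cyclic shift
$(s_1,\dots,s_r)\mapsto(s_2,\dots,s_r,F(s_1))$ do not change the \'etale site.
If $\xb$ is a reduced decomposition of an element of minimal length in its
$F$-conjugacy class, then $\Xb(\xb)$ is affine \cite{He,BR2}, and Artin's
theorem applies. Otherwise these moves bring $\xb$ to the form $(t,t,\yb)$, by
the exchange condition and \cite{GKP,HN}.

Consider the closed subvariety of $\Xb(t,t,\yb)$ where the first and third
flags agree. It is an $\mathbb A^1$-bundle over $\Xb(\yb)$, and $\LC$ is pulled
back from the base. So it contributes only in degrees $\ge(r-2)+2$.

The complement is a $\mathbb G_m$-bundle over $\Xb(t,\yb)$. Over a connected
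component of the base there are two cases, by Kummer theory. If $\LC$ is
non-trivial on the fibres, there is no cohomology. Otherwise $\LC$ is pulled
back, and the contribution lies in degrees $\ge(r-1)+1$.
\end{proof}

\subsection{Normal crossings}
Let $\overline\Zb$ be smooth, and let $u:\Zb\to\overline\Zb$ be the complement
of smooth divisors $D_i$ with normal crossings. Put $D_J=\bigcap_{i\in J}D_i$,
and let $u_J:D_J^\circ\to D_J$ be the complement of the other divisors.

\begin{lem}\label{snc}
Let $\LC$ live on $\Zb$, and put $A=\mathrm Ru_*\LC$. If $\LC$ is ramified
along every component of $D_i$, then $A|_{D_i}=0$. If $\LC$ is unramified along
$D_i$ for all $i\in J$, then $A|_{D_J}$ is an iterated extension of complexes
$\mathrm Ru_{J*}\LC_J[-m]$ with $0\le m\le|J|$, where
$\LC_J=(u_*\LC)|_{D_J^\circ}$.
\end{lem}

\begin{proof}
\'Etale locally, the $D_i$ are coordinate hyperplanes and $\LC$ is an external
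product of Kummer local systems. The K\"unneth formula gives the first
assertion. It also shows that $A|_{D_J}\to\mathrm Ru_{J*}(A|_{D_J^\circ})$ is
an isomorphism. By purity, the $m$-th cohomology sheaf of $A|_{D_J^\circ}$ is a
sum of $\binom{|J|}{m}$ copies of $\LC_J$.
\end{proof}

\end{document}
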